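\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\ad}{ad}

\title[Reconstruction of $(\fg,sl(2))$-modules]{On the reconstruction of
$(\fg,sl(2))$-modules via the Clebsch--Gordan rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be a semisimple Lie algebra and $\fk\subset\fg$ an
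$sl(2)$-subalgebra. Penkov and Zuckerman proved that a simple
$(\fg,\fk)$-module of finite type whose minimal $\fk$-type satisfies an
explicit lower bound is the socle of a fundamental series module determined
by its $\fn$-cohomology. We give a short proof of this theorem. It rests on
a single statement about $sl(2)$: tensor operators of small highest weight
between finite-dimensional modules are the same as those between the
corresponding lowest weight modules. No finiteness assumption is needed,
and the argument also yields the equivalence of categories established
later by Penkov, Serganova and Zuckerman.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\fk\simeq sl(2)$ be a subalgebra of a semisimple Lie algebra $\fg$, and
let $\lambda_1\geq\lambda_2$ be the two largest positive weights of the
$\fk$-module $\fk^\perp$. The main theorem of \cite{PZ} concerns a simple
$(\fg,\fk)$-module $M$ of finite type with minimal $\fk$-type $V(\mu)$,
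$\mu\geq\frac12(\lambda_1+\lambda_2)$. It asserts that $M$ is \emph{strongly
reconstructible}: a certain weight space $E$ of the $\fn$-cohomology of $M$
is a simple module over a Levi subalgebra, and $M$ is the socle of the
fundamental series module $F^1(\fp,E)$. Conversely, already for
$\mu\geq\frac12\lambda_1$, the socle of $F^1(\fp,E)$ is simple and
determines $E$. Together these statements classify the modules $M$. The
purpose of this note is to prove them by elementary means.

The proof in \cite{PZ} uses two spectral sequences from \cite{PZ2}, one for
$\fn$-cohomology and one for Frobenius reciprocity. It also uses the finite
dimensionality of $\fn$-cohomology, vanishing theorems for the fundamental
series, and the minimal $\fk$-type theorem of \cite{PZ3}. The description of
the socle as a derived functor module requires in addition the duality
theorem of \cite{EW}. The closest later work is \cite{PSZ}, where the
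classification is taken as an input and is upgraded to an equivalence of
categories. We use none of these results.

Our argument is as follows. To extend an action of $\fk$ on $M$ to $\fg$ is
to give a $\fk$-homomorphism $\fk^\perp\otimes M\to M$ for which an
associated $\fk$-homomorphism $\Lambda^2(\fk^\perp)\otimes M\to M$ vanishes.
Replace each $\fk$-type $V(a)$ of $M$ by the Verma module of lowest weight
$a+2$. We show that this does not change the space of $\fk$-homomorphisms
$W\otimes M\to M$, provided the weights of $W$ are at most $2\mu+1$. The
weights of $\fk^\perp$ and $\Lambda^2(\fk^\perp)$ are at most $\lambda_1$
and $\lambda_1+\lambda_2$, which accounts for the two bounds. In this way
$M$ is turned into a simple lowest weight $\fg$-module, and such a module is
determined by its lowest weight space.

Section 1 fixes notation. In Section 2 we describe the first derived
Zuckerman functor by localization. We claim no novelty there: the
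construction is Enright's completion \cite{E}, in the form given to it by
Deodhar \cite{De} and Mathieu \cite{M}. Mazorchuk and Mr\dj en \cite{MM}
apply the same functor, under the name Enright--Arkhipov completion, to
certain non-reductive Lie algebras containing $sl(2)$. The idea of
transporting a $\fg$-action by applying a functor on $\fk$-modules to the
map $\fg\otimes N\to N$ is taken from Enright and Wallach \cite{EW}, and
treating $\fk^\perp$ as a tensor operator subject to quadratic relations is
classical for the Lorentz group \cite{GMS}. The new step is in Section 3,
where we show that this transport can be reversed. Section 4 contains a
direct computation of the relevant $\fn$-cohomology, and the main theorem is
deduced in Section 5. Section 6 consists of two complements. The finite
length theorem for general $\fk$ in \cite[Section 2]{PZ} is a separate
result, which we neither use nor reprove.

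\section{Notation and preliminary results}

\subsection{Conventions}

We work over $\CC$. Fix a finite-dimensional semisimple Lie algebra $\fg$
and a subalgebra $\fk\simeq sl(2)$ with standard basis $e,h,f$, and put
$\ft=\CC h$. A \emph{weight} is an eigenvalue of $h$, and $X^j$ denotes the
weight space of weight $j$ in $X$. A $(\fg,\ft)$-module is a $\fg$-module
which is the sum of its weight spaces. Let $\bar\fn$, $\fm$, $\fn$ be the
sums of the weight spaces of $\fg$ of negative, zero and positive weight,
and let $\fp=\fm\oplus\fn$.

The Killing form gives a decomposition of $\fk$-modules
$\fg=\fk\oplus\fk^\perp$, and $\fn=\CC e\oplus(\fn\cap\fk^\perp)$. Let
$\lambda_1\geq\dots\geq\lambda_r$ be the weights of $\fn\cap\fk^\perp$,
listed with multiplicity. Put $\lambda_i=0$ for $i>r$, and
$2\rho_\fn^\perp=\sum_i\lambda_i$. Then the weights of $\fk^\perp$ are at
most $\lambda_1$, and those of $\Lambda^2(\fk^\perp)$ are at most
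$\lambda_1+\lambda_2$.

For $a\in\ZZ_{\geq0}$, the \emph{$\fk$-type} $V(a)$ is the simple
$\fk$-module of dimension $a+1$. A \emph{$(\fg,\fk)$-module} is a
$\fg$-module which is a sum of $\fk$-types. It has \emph{finite type} if all
multiplicities are finite, and its \emph{minimal $\fk$-type} is the one
occurring with least $a$. For $n\in\ZZ_{\geq0}$ and $\fl=\fk$ or $\fg$, we
consider two full subcategories of the category of $\fl$-modules:
\begin{itemize}
\item $\cO_n(\fl)$ consists of the modules $X$ with
$X=\bigoplus_{j\in\ZZ,\ j\geq n+2}X^j$;
\item $\cH_n(\fl)$ consists of the modules which are sums of $\fk$-types
$V(a)$ with $a\geq n$.
\end{itemize}
No finiteness conditions are imposed.

\subsection{The fundamental series}

Throughout, $\mu\in\ZZ_{\geq0}$ and $\omega=\mu-2\rho_\fn^\perp$. Let $E$ be
an $\fm$-module of weight $\omega$, that is, $E=E^\omega$. Then
$E':=E\otimes\Lambda^{r+1}(\fn)$ has weight $\mu+2$. We let $\fn$ act on
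$E'$ by zero, and denote by $N_\fp(E)$ the sum of the weight spaces of the
$\fg$-module $\Hom_{U(\fp)}(U(\fg),E')$. By $L_\fp(E)$ we denote the
submodule generated by $N_\fp(E)^{\mu+2}$.

Let $\Gamma$ be the functor of $\fk$-finite vectors, and $R^1\Gamma$ its
first right derived functor on the category of $(\fg,\ft)$-modules. The
\emph{fundamental series module} attached to $E$ is
\[
F^1(\fp,E):=R^1\Gamma(N_\fp(E)).
\]
Its submodule generated by the $V(\mu)$-isotypic component is denoted by
$\bar F^1(\fp,E)$. Following \cite{PZ}, we call a simple $(\fg,\fk)$-module
$M$ with minimal $\fk$-type $V(\mu)$ \emph{strongly reconstructible} if the
$\fm$-module $E=H^r(\fn,M)^\omega$ is simple and $M\cong\Soc F^1(\fp,E)$.

Since $\fn$ is nilpotent of dimension $r+1$, Poincar\'e duality
\cite[Ch.~III]{KV} gives an isomorphism of $\fm$-modules
\begin{equation}\label{PD}
H^r(\fn,M)^\omega\otimes\Lambda^{r+1}(\fn)\cong H_1(\fn,M)^{\mu+2}
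\end{equation}
for any $(\fg,\ft)$-module $M$. Here $H_1(\fn,M)$ is the middle homology of
the complex $\Lambda^2(\fn)\otimes M\to\fn\otimes M\to M$ with
\[
\partial(x\wedge y\otimes w)=x\otimes yw-y\otimes xw-[x,y]\otimes w,
\qquad \partial(x\otimes w)=xw.
\]

\subsection{Lowest weight modules}

The next two lemmas are standard.

\begin{lemma}\label{lowest}
a) $N_\fp(E)\in\cO_\mu(\fg)$ and $N_\fp(E)^{\mu+2}\cong E'$. If
$\dim E<\infty$, the weight spaces of $N_\fp(E)$ are finite dimensional.

b) If $E$ is simple, every non-zero submodule of $N_\fp(E)$ contains
$L_\fp(E)$.

c) A simple module $N\in\cO_\mu(\fg)$ with $N^{\mu+2}\neq0$ is isomorphic to
$L_\fp(E)$ for a simple $\fm$-module $E$ of weight $\omega$.
\end{lemma}

\begin{proof}
a) By the Poincar\'e--Birkhoff--Witt theorem,
$N_\fp(E)=\bigoplus_{k\geq0}\Hom(U(\bar\fn)^{-k},E')$, and the $k$-th
summand has weight $\mu+2+k$.

b) If $\psi\neq0$ lies in the $k$-th summand, choose $u\in U(\bar\fn)^{-k}$
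with $\psi(u)\neq0$. Then $u\psi$ is a non-zero vector of the simple
$\fm$-module $N_\fp(E)^{\mu+2}$.

c) A non-zero $\fm$-submodule $S\subset N^{\mu+2}$ is killed by $\bar\fn$,
so $N=U(\fn)S$ and $S=N^{\mu+2}$. Hence $N^{\mu+2}=E'$ with $E$ simple. The
projection $q:N\to E'$ is a $\fp$-homomorphism, and
$v\mapsto(u\mapsto q(uv))$ embeds $N$ in $N_\fp(E)$. Now apply b).
\end{proof}

For $a\in\ZZ_{\geq0}$ let $D(a)$ be the Verma module over $\fk$ generated by
a vector $v_a$ of weight $a+2$ with $fv_a=0$. It has the basis $e^kv_a$,
$k\geq0$, and
\begin{equation}\label{verma}
f\,e^kv_a=-k(a+1+k)\,e^{k-1}v_a .
\end{equation}
Thus $D(a)$ is simple and $fD(a)=D(a)$.

\begin{lemma}\label{semisimple}
Every $A\in\cO_n(\fk)$ is a direct sum of modules $D(a)$ with $a\geq n$.
\end{lemma}

\begin{proof}
The submodule $A_0$ generated by $\ker f$ is a sum, hence a direct sum, of
such modules. In particular $fA_0=A_0$. Let $v\in A^j$. By induction on $j$
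we may assume that $fv\in A_0$. Then $fv=fw$ with $w\in A_0$, and
$v\in w+\ker f\subset A_0$.
\end{proof}

\section{On localization and the Zuckerman functor}

By Lemma \ref{semisimple}, $e$ acts injectively on any $A\in\cO_0(\fk)$.
Hence $A$ embeds in $A_e:=\CC[e,e^{-1}]\otimes_{\CC[e]}A$.

\begin{lemma}\label{extension}
a) Let $\fl=\fk$ or $\fg$. The action of $\fl$ on $A\in\cO_0(\fl)$ extends
to $A_e$.

b) Let $A,B\in\cO_0(\fk)$, and let $W$ be a finite-dimensional $\fk$-module.
Any $\fk$-homomorphism $\varphi:W\otimes A\to B$ extends uniquely to a
$\fk$-homomorphism $\varphi_e:W\otimes A_e\to B_e$.
\end{lemma}

\begin{proof}
Let $Z$ be a finite-dimensional space with a nilpotent action of $e$. On
$Z\otimes A_e$ the element $e$ acts as the sum of a nilpotent and an
invertible operator which commute, hence invertibly. On $Z\otimes(A_e/A)$ it
acts locally nilpotently. So $Z\otimes A_e$ is the localization of the
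$\CC[e]$-module $Z\otimes A$, and every $\CC[e]$-linear map
$Z\otimes A\to B_e$ has a unique $\CC[e]$-linear extension to
$Z\otimes A_e$.

Extend in this way the action map $\fl\otimes A\to A$ and the map $\varphi$.
By uniqueness, $e\in\fl$ acts on $A_e$ by the given operator $e$. Again by
uniqueness, the $\CC[e]$-linear maps
\begin{align*}
x\otimes y\otimes v&\mapsto x(yv)-y(xv)-[x,y]v &&(x,y\in\fl),\\
x\otimes w\otimes v&\mapsto
x\varphi_e(w\otimes v)-\varphi_e(xw\otimes v+w\otimes xv)
&&(x\in\fk,\ w\in W)
\end{align*}
vanish for all $v\in A_e$, since they vanish for $v\in A$.
\end{proof}

For $A\in\cO_0(\fk)$ we set
\[
GA:=\Gamma(A_e/A).
\]
This is a $\fg$-module if $A$ is. In $D(a)_e$ the vector $e^kv_a$ has weight
$a+2+2k$, and the relation $ef=fe+h$ shows by descending induction that
\eqref{verma} holds for all $k\in\ZZ$. The coefficient in \eqref{verma}
vanishes only for $k=0$ and $k=-a-1$. Hence $GD(a)$ is spanned by the
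classes of $e^{-1}v_a,\dots,e^{-a-1}v_a$, and $GD(a)\cong V(a)$.

\begin{lemma}\label{klevel}
a) $G:\cO_n(\fk)\to\cH_n(\fk)$ is an equivalence of categories. The module
$GA$ has finite multiplicities if and only if $A$ has finite-dimensional
weight spaces.

b) If $A\in\cO_n(\fk)$ and $|j|\leq n+1$, then $(A_e)^j=(A_e/A)^j=(GA)^j$.

c) If $A\in\cO_n(\fk)$, then $v\mapsto e^{-1}v$ induces a bijection from
$A^{n+2}$ onto $\{w\in(GA)^n\mid ew=0\}$.
\end{lemma}

\begin{proof}
The functor $G$ commutes with direct sums and takes $D(a)$ to $V(a)$, so a)
follows from Lemma \ref{semisimple} and Schur's lemma. For b) and c) we may
take $A=D(a)$ with $a\geq n$. A weight $j$ of $A_e$ has the parity of $a$,
so $|j|\leq n+1$ implies $|j|\leq a$. This gives b). In c), both spaces are
zero if $a>n$. If $a=n$, they are spanned by $v_a$ and $e^{-1}v_a$.
\end{proof}

\begin{prop}\label{zuck}
For $N\in\cO_0(\fg)$, the connecting homomorphism $GN\to R^1\Gamma(N)$ of
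the sequence $0\to N\to N_e\to N_e/N\to0$ is an isomorphism.
\end{prop}

\begin{proof}
Let $I$ be an injective hull of $N_e$ in the category of
$(\fg,\ft)$-modules. Since $\ad e$ is nilpotent, the vectors of $I$ killed
by a power of $e$ form a submodule. It meets $N_e$ trivially, so $e$ is
injective on $I$. Therefore $\Gamma(I)=0$, and the connecting homomorphism
$\Gamma(I/N)\to R^1\Gamma(N)$ is bijective. If $v\in I$ is $\fk$-finite
modulo $N$, then $e^kv\in N\subset e^kN_e$ for some $k$, whence $v\in N_e$.
Thus $\Gamma(I/N)=GN$.
\end{proof}

\section{Tensor operators and transport of the $\fg$-action}

Let $\varphi:W\otimes A\to B$ be as in Lemma \ref{extension} b). For
$x\in W$ we write $\varphi(x)$ for the operator
$v\mapsto\varphi(x\otimes v)$. The extension $\varphi_e$ induces a
$\fk$-homomorphism
\[
G\varphi:W\otimes GA\to GB .
\]
Since $\varphi_e$ is unique, the map $\varphi\mapsto G\varphi$ is linear,
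is natural in $W$, and respects composition: it takes
$x\otimes y\mapsto\psi(x)\varphi(y)$ to
$x\otimes y\mapsto(G\psi)(x)(G\varphi)(y)$. By construction it takes the
action map of $\fk$ (or of $\fg$) on $A$ to the action map on $GA$.

\begin{prop}\label{key}
Let $A,B\in\cO_n(\fk)$, and let $W$ be a finite-dimensional $\fk$-module
whose weights are at most $2n+1$. Then the map
\[
\Hom_\fk(W\otimes A,B)\to\Hom_\fk(W\otimes GA,GB),\qquad
\varphi\mapsto G\varphi,
\]
is bijective.
\end{prop}

\begin{proof}
Both sides turn direct sums in $W$ and in $A$ into products. For simple $A$
both sides commute with direct sums in $B$, because
$\Hom_\fk(W\otimes X,Y)=\Hom_\fk(X,W^*\otimes Y)$ and $A$, $GA$ are cyclic.
So we may assume that $W=V(\lambda)$, $A=D(a)$, $B=D(b)$, where
$\lambda\leq2n+1$ and $a,b\geq n$.

Suppose that $G\varphi=0$, and let $x\in W$ be a highest weight vector. The
operator $\varphi_e(x):A_e\to B_e$ commutes with $e$ and raises weights by
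$\lambda$. If $j=-n-1$ or $j=-n$, then both $j$ and $j+\lambda$ lie in
$[-n-1,n+1]$. By Lemma \ref{klevel} b), $\varphi_e(x)$ coincides on
$(A_e)^j$ with $(G\varphi)(x)=0$. These two weight spaces generate $A_e$
over $\CC[e,e^{-1}]$, so $\varphi(x)=0$. The vectors $y\in W$ with
$\varphi(y)=0$ form a submodule, hence $\varphi=0$. This proves injectivity.

It remains to compare dimensions. By the Clebsch--Gordan rule,
\[
\dim\Hom_\fk(W\otimes V(a),V(b))\leq\dim W^{a-b}.
\]
Put $X=W\otimes D(b)$. As $W\cong W^*$, the space
$\Hom_\fk(W\otimes D(a),D(b))\cong\Hom_\fk(D(a),X)$ is the kernel of
$f:X^{a+2}\to X^a$. Since $\dim X^j=\sum_{k\geq0}\dim W^{j-b-2-2k}$, the
dimension of this kernel is at least
$\dim X^{a+2}-\dim X^a=\dim W^{a-b}$.
\end{proof}

\begin{theo}\label{transport}
a) Let $\lambda_1\leq2n+1$. Then $G:\cO_n(\fg)\to\cH_n(\fg)$ is fully
faithful. For $N\in\cO_n(\fg)$, the map $N_1\mapsto GN_1$ is an isomorphism
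from the lattice of $\fg$-submodules of $N$ onto that of $GN$.

b) Let $\lambda_1+\lambda_2\leq2n+1$. Then $G:\cO_n(\fg)\to\cH_n(\fg)$ is an
equivalence of categories.
\end{theo}

\begin{proof}
a) By Lemma \ref{klevel} a), both assertions hold for $\fk$ in place of
$\fg$. A $\fk$-homomorphism $\psi:N\to N_2$ between objects of $\cO_n(\fg)$
is a $\fg$-homomorphism exactly when the map
\[
\fk^\perp\otimes N\to N_2,\qquad x\otimes v\mapsto x\psi(v)-\psi(xv),
\]
is zero. A $\fk$-submodule $N_1\subset N$ is a $\fg$-submodule exactly when
the action map $\fk^\perp\otimes N_1\to N/N_1$ is zero. Applying $G$ to
these two maps gives the analogous maps for $G\psi$ and for
$GN_1\subset GN$. So a) follows from Proposition \ref{key} for
$W=\fk^\perp$.

b) Let $M\in\cH_n(\fg)$. As a $\fk$-module, $M=GA$ with $A\in\cO_n(\fk)$. By
Proposition \ref{key}, the action map $\fk^\perp\otimes M\to M$ comes from a
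$\fk$-homomorphism $\fk^\perp\otimes A\to A$. Adding to the latter the
action of $\fk$ on $A$, we obtain a $\fk$-homomorphism
$\alpha:\fg\otimes A\to A$ such that $G\alpha$ is the action of $\fg$ on
$M$. Put
\[
\beta(x\wedge y)=\alpha(x)\alpha(y)-\alpha(y)\alpha(x)-\alpha([x,y]),
\qquad x,y\in\fg .
\]
If $x\in\fk$, then $\beta(x\wedge y)=0$ because $\alpha$ is a
$\fk$-homomorphism. The restriction of $\beta$ to $\Lambda^2(\fk^\perp)$ is
a $\fk$-homomorphism $\Lambda^2(\fk^\perp)\otimes A\to A$, and $G$ takes it
to zero because $M$ is a $\fg$-module. Proposition \ref{key} for
$W=\Lambda^2(\fk^\perp)$ now gives $\beta=0$. Thus $\alpha$ makes $A$ an
object of $\cO_n(\fg)$, and $GA=M$ as $\fg$-modules. Together with a), this
proves b).
\end{proof}

\section{On the $\fn$-homology of $GN$}

\begin{prop}\label{homology}
Let $\lambda_1\leq2\mu+1$ and $N\in\cO_\mu(\fg)$. Then there is an
isomorphism of $\fm$-modules $H_1(\fn,GN)^{\mu+2}\cong N^{\mu+2}$.
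\end{prop}

\begin{proof}
Put $M=GN$. The preimage of $M$ in $N_e$ is an extension of $M$ by $N$. Its
connecting homomorphism gives an $\fm$-homomorphism
\[
\delta:H_1(\fn,M)^{\mu+2}\to(N/\fn N)^{\mu+2}=N^{\mu+2},
\]
which sends the class of a cycle $\sum x_i\otimes w_i$ to
$\sum x_i\hat w_i$, where $\hat w_i\in N_e$ are weight vectors lifting
$w_i$. For $v\in N^{\mu+2}$ let $\sigma(v)$ be the class of
$e\otimes e^{-1}v$, which is a cycle by Lemma \ref{klevel} c). Clearly
$\delta\sigma=\mathrm{id}$, so it suffices to show that $\sigma$ is
surjective.

Let $x\in\fn\cap\fk^\perp$ have weight $i\leq\lambda_1$, and let
$w\in M^{\mu+2-i}$. We have $\mu+2-i>-\mu$, while the lowest weight of each
$\fk$-type of $M$ is at most $-\mu$. Hence $w=ew'$ for some
$w'\in M^{\mu-i}$, and
\[
x\otimes w=e\otimes xw'+[x,e]\otimes w'+\partial(x\wedge e\otimes w').
\]
Here $[x,e]\in\fn\cap\fk^\perp$ has weight $i+2$. By descending induction on
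$i$, every element of $(\fn\otimes M)^{\mu+2}$ is congruent modulo
boundaries to some $e\otimes w$ with $w\in M^\mu$. If this element is a
cycle, then $ew=0$, and its class lies in the image of $\sigma$ by Lemma
\ref{klevel} c).
\end{proof}

\section{The reconstruction theorem}

Part a) below contains Theorem 6.1, Corollary 6.2 and Theorem 7.5 of
\cite{PZ}, and part b) contains Corollary 6.4 of \cite{PZ}.

\begin{theo}\label{main}
Let $\mu\in\ZZ_{\geq0}$ and $\omega=\mu-2\rho_\fn^\perp$.

a) Assume $\mu\geq\frac12(\lambda_1-1)$, and let $E$ be a simple
$\fm$-module of weight $\omega$. Then
\[
\Soc F^1(\fp,E)=\bar F^1(\fp,E)\cong R^1\Gamma(L_\fp(E)),
\]
and this module is simple. Any non-zero submodule $X$ of $F^1(\fp,E)$ has
minimal $\fk$-type $V(\mu)$, of multiplicity $\dim E$, and
$H^r(\fn,X)^\omega\cong E$. Moreover, $X$ has finite type if and only if
$\dim E<\infty$.

b) Assume $\mu\geq\frac12(\lambda_1+\lambda_2-1)$. Then every simple
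$(\fg,\fk)$-module $M$ with minimal $\fk$-type $V(\mu)$ is strongly
reconstructible.
\end{theo}

\begin{proof}
a) By Proposition \ref{zuck} we may replace $R^1\Gamma$ by $G$. By Theorem
\ref{transport} a) and Lemma \ref{lowest} b), $X=GN$ for a submodule $N$
with $L_\fp(E)\subset N\subset N_\fp(E)$. Hence $GL_\fp(E)$ is the smallest
non-zero submodule of $F^1(\fp,E)$, so it is simple and equals the socle.

We have $N^{\mu+2}=N_\fp(E)^{\mu+2}\cong E'$. By Lemma \ref{klevel} c), $X$
therefore contains the entire $V(\mu)$-isotypic component of $F^1(\fp,E)$,
and the multiplicity of $V(\mu)$ is $\dim E$. Taking $X=GL_\fp(E)$, we get
$GL_\fp(E)=\bar F^1(\fp,E)$. Proposition \ref{homology} and \eqref{PD} give
$H^r(\fn,X)^\omega\cong E$. The last assertion follows from Lemmas
\ref{lowest} a) and \ref{klevel} a).

b) By Theorem \ref{transport} b), $M\cong GN$ with $N\in\cO_\mu(\fg)$. The
module $N$ is simple by Theorem \ref{transport} a), and $N^{\mu+2}\neq0$ by
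Lemma \ref{klevel} c). So $N\cong L_\fp(E)$ for a simple $E$, by Lemma
\ref{lowest} c). Now a) gives $M\cong\Soc F^1(\fp,E)$ and
$E\cong H^r(\fn,M)^\omega$.
\end{proof}

We recover in particular Corollaries 6.5 and 6.6 of \cite{PZ}.

\begin{corollary}
Assume $\mu\geq\frac12(\lambda_1+\lambda_2-1)$.

a) Up to isomorphism, the simple $(\fg,\fk)$-modules $M$ with minimal
$\fk$-type $V(\mu)$ correspond bijectively to the simple $\fm$-modules $E$
of weight $\omega$, via $E=H^r(\fn,M)^\omega$ and $M=\Soc F^1(\fp,E)$. The
modules of finite type correspond to the finite-dimensional $E$.

b) If $h$ is regular in $\fg$, then $\dim E=1$ for every such $M$, and $M$
has finite type.
\end{corollary}

\begin{proof}
Part a) is immediate from Theorem \ref{main}. In b), $\fm$ is abelian, so
its simple modules are one dimensional by the Nullstellensatz.
\end{proof}

\textbf{Example.} Let $\fg=sl(5)$, and let $e$ have Jordan blocks of sizes
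$3$ and $2$. Then $\lambda_1=4$ and $\lambda_2=3$. Theorem \ref{main} b)
applies for $\mu\geq3$, whereas the bound stated in \cite{PZ} requires
$\mu\geq4$. This small gain is not specific to our method, as the weight
estimates in \cite[Proposition 5.2]{PZ} leave the same room.

\section{Two complements}

Nothing in this section is needed for Theorem \ref{main}. We first observe
that we have also reproved the equivalence conjectured in
\cite[Section 9]{PZ} and established in \cite{PSZ}.

\begin{corollary}
Let $n\in\ZZ_{\geq0}$ and $n\geq\frac12(\lambda_1+\lambda_2-1)$. Then
$R^1\Gamma$ is an equivalence from the category of
$(\fm\oplus\bar\fn)$-locally finite modules of finite length in $\cO_n(\fg)$
to the category of modules of finite type and finite length in $\cH_n(\fg)$.
\end{corollary}

\begin{proof}
A finitely generated module in $\cO_n(\fg)$ is $(\fm\oplus\bar\fn)$-locally
finite if and only if its weight spaces are finite dimensional. It remains
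to apply Theorem \ref{transport}, Lemma \ref{klevel} a) and Proposition
\ref{zuck}.
\end{proof}

Between the two bounds of Theorem \ref{main} there is a conditional
statement, \cite[Corollary 6.3]{PZ}. It holds without the assumption that
the $\fn$-cohomology is finite dimensional.

\begin{prop}
Let $M$ be a simple $(\fg,\fk)$-module with minimal $\fk$-type $V(\mu)$,
$\mu\geq\frac12(\lambda_1-1)$. If $E:=H^r(\fn,M)^\omega\neq0$, then $M$ is
strongly reconstructible.
\end{prop}

\begin{proof}
It suffices to embed $M$ in $F^1(\fp,E)$. Indeed, Theorem \ref{transport} a)
then gives $M\cong GN$ with $N\in\cO_\mu(\fg)$, and the proof of Theorem
\ref{main} b) applies.

Define a graded $\fm$-module $P$ by $P^j=M^j$ for $j\neq\mu+2$, and let
$P^{\mu+2}$ be the quotient of $(\fn\otimes M)^{\mu+2}$ by the boundaries.
Let $\pi:P\to M$ be $\partial$ in weight $\mu+2$ and the identity in all
other weights. Then $\pi$ is surjective since $M^{\mu+2}=eM^\mu$, and
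$\ker\pi\cong E'$ by \eqref{PD}. For $x\in\fn^i$ and $p\in P^j$, let $xp$ be
the class of $x\otimes\pi(p)$ if $i+j=\mu+2$, and let $xp=x\pi(p)$
otherwise. This is compatible with the action of $\fm$, and the commutation
relations of $\fn$ hold because boundaries have been factored out. We obtain
an exact sequence of $\fp$-modules $0\to E'\to P\to M\to0$. It does not
split: the image of a section would contain all $P^j$ with $j<\mu+2$, hence
also $P^{\mu+2}\supset E'$.

Apply $\Hom_{U(\fp)}(U(\fg),\cdot)$ and take the sum of the weight spaces.
This preserves exactness, as the weight space of weight $j$ obtained from
$P$ is $\prod_k\Hom(U(\bar\fn)^{-k},P^{j-k})$. Pulling back along the map
$M\to\Hom_{U(\fp)}(U(\fg),M)$, $w\mapsto(u\mapsto uw)$, we get an exact
sequence of $(\fg,\ft)$-modules
\[
0\to N_\fp(E)\to Y\to M\to0 .
\]
It does not split either, since a section followed by evaluation at
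$1\in U(\fg)$ would split $\pi$. As $\Gamma(N_\fp(E))=0$, the sequence
$0\to\Gamma(Y)\to M\to F^1(\fp,E)$ is exact, and $\Gamma(Y)\to M$ cannot be
surjective. Since $M$ is simple, it embeds in $F^1(\fp,E)$.
\end{proof}

\end{document}
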